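\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theostar}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\neu}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\tau^{(2)}}
\newcommand{\detn}{\det\nolimits}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
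\DeclareMathOperator{\diag}{diag}

\title{Growth of twisted $L^2$-torsion and the volume function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the twisted $L^2$-torsion of a cusped hyperbolic 3--manifold is a proper function on each of its $\SL_d(\CC)$-character varieties, and that its logarithm is comparable to the logarithmic size of the character. On the whole Dehn surgery space we compute its leading term for high symmetric powers of the holonomy: it is the volume function plus $\pi/2$ times the length functions. Both results rest on a noncommutative Mahler inequality, which bounds $L^2$-torsion from below by Reidemeister torsion and needs no spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is the compact core of a connected, oriented, cusped hyperbolic 3--manifold of finite volume, and $\pi$ is its fundamental group. A representation $\rho\colon\pi\to\SL_d(\CC)$ has a twisted $L^2$-torsion $\td(M,\rho)$, see \cite{Lueck}. We normalise it so that the theorem of L\"uck and Schick \cite{LS} reads
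\[
\log\td(M,1)=+\Vol(M)/6\pi .
\]

B\'enard and Raimbault \cite{BR} proposed to study $\td(M,\rho)$ as a function on the character variety, and Duan \cite{Duan} proved that it never vanishes. Its size is understood at few points. It is constant on unitary representations. Wa\ss ermann \cite{Wa} computed it at the holonomy of the complete structure, composed with a representation of $\SL_2(\CC)$. On diagonal representations it is a product of $L^2$-Alexander torsions, whose growth is given by the Thurston norm (Friedl--L\"uck \cite{FL}, Liu \cite{Liu1}). Here we determine its order of magnitude everywhere, and we relate it to the volume function.

\subsection{Growth of the $L^2$-torsion function}
Let $X_d(M)$ be the variety of $\SL_d(\CC)$-characters of $\pi$. Choose generators $f_1,\dots,f_r$ for its algebra of regular functions and put $h(\rho)=\log\max(1,|f_1(\rho)|,\dots,|f_r(\rho)|)$.

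\begin{theostar}\label{theo:growth}
For every $d$ there is a constant $C>0$ such that
\[
C^{-1}h(\rho)-C\ \le\ \log\td(M,\rho)\ \le\ C\,h(\rho)+C
\]
for all $\rho\colon\pi\to\SL_d(\CC)$. In particular $\td(M,\cdot)$ tends to infinity at infinity in $X_d(M)$.
\end{theostar}

So the $L^2$-torsion has a pole at every ideal point of every curve of characters, and it is non-constant on every component of positive dimension. For diagonal representations the theorem amounts to the nondegeneracy of the Thurston norm, and it can be seen as the nonabelian form of that fact. For the Reidemeister torsion, non-constancy on the geometric component is a question of Dunfield, Friedl and Jackson, which is studied through ideal points in \cite{Benard}.

In the proof we pass to a fibered cover and bound the twisted Lefschetz numbers of the monodromy in terms of $\td(M,\rho)$. We then isolate single periodic orbits by means of finite quotients. This last idea comes from Liu's work on profinite rigidity \cite{Liu2}.

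\subsection{The $L^2$-torsion function and the volume}
It is asked in \cite[Section 1.2]{BR} how the twisted $L^2$-torsion is related to the volume function $\Vol$ and to the length functions $L_i$ of Neumann and Zagier \cite{NZ}. We answer this for the symmetric powers $\rho_n=\Sym^{n-1}\circ\rho$ as their dimension $n$ grows.

We consider hyperbolic structures with tubular boundary, as in \cite{HK}; the definition is recalled in \ref{subsec:tubular}. They include all points of the Dehn surgery space. They also include all cone-manifold structures on Dehn fillings of $M$ with singular locus the core curves, whatever the cone angles.

\begin{theostar}\label{theo:volume}
Let $\rho\colon\pi\to\SL_2(\CC)$ lift the holonomy of a hyperbolic structure with tubular boundary on $M$. Then, as $n\to\infty$,
\[
\log\td(M,\rho_n)=\frac{n^2}{4\pi}\Bigl(\Vol(\rho)+\frac\pi2\sum_iL_i(\rho)\Bigr)+O(n).
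\]
\end{theostar}

The implied constant depends on the structure. Up to the sign of the length term, the bracket is the combination which appears in the first-order approximation proposed in \cite{BR} for $n=2$. The theorem implies that $\rho\mapsto\td(M,\rho_n)$ is non-constant on any given neighbourhood of the complete structure once $n$ is large (Remark \ref{rem:NZ}).

The model for this statement is M\"uller's theorem \cite{Mueller} on the Reidemeister torsion of closed manifolds, which we use. It was extended to complete cusped manifolds in \cite{MFP,BDHP}, and it is treated by local methods in \cite{BMZ}. For incomplete structures we prove the corresponding estimate along the way (Proposition \ref{prop:Reid}). It does not carry over formally to $L^2$-torsion, for lack of a spectral gap. In fact the gap asserted in \cite[Section 5]{BR} already fails at the complete structure when there are cusps (Remark \ref{rem:gap}).

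We use no result of \cite{BR}. We do not obtain a closed formula for $n=2$, and we do not decide whether that function is real-analytic at the complete structure.

\subsection{An inequality for Fuglede--Kadison determinants}
Mahler's inequality bounds the values of a polynomial $P$ on the unit circle by $2^{\deg P}$ times its Mahler measure. Our substitute for a spectral gap is the following analogue.

\begin{theostar}\label{theo:Mahler}
Let $G$ be a subgroup of a finitely generated right-angled Artin group and $S\subset G$ a finite set. There is a constant $C$ such that for all $d$, all matrices $a_g\in M_d(\CC)$ and all finite-dimensional unitary representations $\sigma$ of $G$,
\[
\detn_G\Bigl(\sum_{g\in S}a_g\otimes g\Bigr)\ \ge\ e^{-Cd}\,\Bigl|\det\sum_{g\in S}a_g\otimes\sigma(g)\Bigr|^{1/\dim\sigma}.
\]
\end{theostar}

Here $\det_G$ is the Fuglede--Kadison determinant, taken to be $0$ on operators with a kernel. What matters is that $C$ does not depend on the coefficients. Our proof uses the Dyson equation for operator-valued semicircular elements, following the way Mai and Speicher \cite{MS} relate their determinants to Gurvits' capacity. We treat one generator at a time, as is done for strong convergence in \cite{GKMP}.

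\subsection*{Organisation of the paper}
Section \ref{sec:prelim} recalls the definitions. Theorem \ref{theo:Mahler} is proved in Section \ref{sec:Mahler}, Theorem \ref{theo:growth} in Section \ref{sec:growth} and Theorem \ref{theo:volume} in Section \ref{sec:volume}. The last two sections are independent of each other.

\section{Preliminaries on torsions and the volume function}\label{sec:prelim}

Subsections \ref{subsec:det} and \ref{subsec:torsion} fix our conventions for determinants and torsions. Subsection \ref{subsec:tubular} describes the hyperbolic structures of Theorem \ref{theo:volume}.

\subsection{Determinants}\label{subsec:det}
Let $(\cM,\tr)$ be a von Neumann algebra with a faithful normal tracial state. For $x\in\cM$ put
\[
\delta(x)=\lim_{\eps\to0}\exp\bigl(\tfrac12\tr\log(x^*x+\eps^2)\bigr).
\]
The function $\delta$ is multiplicative, it vanishes on operators with a kernel, and $\delta(x)\le\|x\|_2$. Moreover $\log\delta$ is subharmonic along holomorphic families \cite{Brown}.

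For a group $G$ and $a\in M_N(\neu G)$ we write $\det_G(a)=\delta(a)^N$. This number does not change when $G$ is enlarged, and it is multiplicative on block triangular matrices. If $\sigma$ is a finite-dimensional unitary representation, Fell's absorption principle gives
\begin{equation}\label{Fell}
\detn_G\Bigl(\sum a_g\otimes\sigma(g)\otimes g\Bigr)=\detn_G\Bigl(\sum a_g\otimes g\Bigr)^{\dim\sigma}.
\end{equation}

\subsection{Torsions}\label{subsec:torsion}
Let $R$ be a finite-dimensional representation of $\pi$ with $|\det R|=1$. For a matrix $b=\sum b_g\,g$ over $\ZZ\pi$ put
\[
R(b)=\sum b_g\otimes R(g),\qquad R^{(2)}(b)=\sum b_g\otimes R(g)\otimes g .
\]
If $x\in\pi$ is nontrivial, Jensen's formula gives
\begin{equation}\label{Jensen}
\detn_\pi R^{(2)}(x-1)=\prod_\lambda\max(1,|\lambda|),
\end{equation}
where $\lambda$ runs over the eigenvalues of $R(x)$.

Since $\pi$ has trivial Whitehead group, torsions can be computed from any aspherical presentation $\langle x_0,\dots,x_k\mid r_1,\dots,r_k\rangle$ of $\pi$. By adding a generator we may take for $x_0$ any nontrivial element. Let $B=(\partial r_i/\partial x_j)_{1\le i,j\le k}$ be the Fox matrix. The modulus of the Reidemeister torsion and the $L^2$-torsion are
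\begin{equation}\label{torsions}
\tau(M,R)=\frac{|\det R(B)|}{|\det R(x_0-1)|},\qquad
\td(M,R)=\frac{\det_\pi R^{(2)}(B)}{\det_\pi R^{(2)}(x_0-1)},
\end{equation}
the first formula being valid when its denominator is not zero. Positivity of the second expression means that the twisted complex is $L^2$-acyclic and of determinant class. For acyclic complexes both logarithms equal $\frac12\sum_p(-1)^pp\log\det\Delta_p$, where the $\Delta_p$ are the combinatorial Laplacians. We use cochains; using chains replaces $R$ by its dual, which affects none of our statements.

The number $\td(M,R)$ depends only on the semisimplification of $R$, and passing to a finite cover multiplies its logarithm by the degree \cite{Lueck}. By Wise \cite{Wise} and Agol \cite{Agol}, $M$ has a finite cover which fibers over the circle, has $b_1\ge2$, and whose fundamental group embeds in a finitely generated right-angled Artin group.

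\subsection{Hyperbolic structures with tubular boundary}\label{subsec:tubular}
Consider the two hyperbolic metrics
\[
ds^2+\cosh^2(s)\,dx^2+\sinh^2(s)\,dy^2\quad(s>0),\qquad ds^2+e^{2s}(dx^2+dy^2)\quad(s\in\RR),
\]
where $(x,y)\in\RR^2$. A hyperbolic metric on a compact oriented 3--manifold has \emph{tubular boundary} if each boundary component $T_i$ has a collar isometric to the quotient of a region $s_i\le s<s_i+\eps$, in one of these models, by a lattice $\Lambda_i\subset\RR^2$. We call $r_i=s_i$ the radius of $T_i$ in the first case, and we put $r_i=\infty$ in the second.

The developing map of each model is equivariant for a homomorphism
\begin{equation}\label{holo}
e\colon\RR^2\to\SL_2(\CC),\qquad e(x,y)=\exp((x+iy)X),
\end{equation}
where $X=\diag(\frac12,-\frac12)$ in the first case and $X$ is nilpotent in the second. A lift $\rho$ of the holonomy restricts on $\Lambda_i$ to $\epsilon_i\,e$, for some character $\epsilon_i\colon\Lambda_i\to\{\pm1\}$.

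Attach to the manifold the missing ends $s<s_i$, and let $\Vol(\rho)$ be the volume of the result. Put $L_i(\rho)=\Area(\RR^2/\Lambda_i)/2\pi$ if $r_i<\infty$, and $L_i(\rho)=0$ otherwise. For a cone angle $\theta$ along a geodesic of length $\ell$ this gives $L_i=\theta\ell/2\pi$. Near the complete structure these are the functions of \cite{NZ}.

Write $\cV=\Vol(\rho)+\frac\pi2\sum_iL_i(\rho)$. A tube of radius $r$ has volume $\pi L\sinh^2r$ and boundary area $2\pi L\sinh r\cosh r$. If $N$ denotes the compact Riemannian manifold, it follows that
\begin{equation}\label{W}
\cV=\Vol(N)+\sum_iw(r_i)\Area(T_i),\qquad w(r)=\tfrac12\coth 2r,\quad w(\infty)=\tfrac12 .
\end{equation}
Lowering the $s_i$ changes neither $\rho$ nor $\cV$.

\section{The Mahler inequality}\label{sec:Mahler}

We reduce to linear pencils in Subsection \ref{subsec:linear}, deal with one variable in Subsection \ref{subsec:one}, and conclude in Subsection \ref{subsec:induction}. Let $\cA$ be the right-angled Artin group of a finite graph with vertex set $V$. For $a=\sum a_g\otimes g$ and a representation $\sigma$ we write $a(\sigma)=\sum a_g\otimes\sigma(g)$.

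\subsection{Linearisation}\label{subsec:linear}
The following is a form of Higman's trick.

\begin{lemma}\label{linear}
Let $S\subset\cA$ be finite. There is an integer $q$ such that to each $a=\sum_{g\in S}a_g\otimes g$, with $a_g\in M_d(\CC)$, one can attach
\[
L=L_0\otimes1+\sum_{v\in V}L_v\otimes v,\qquad L_0,L_v\in M_{qd}(\CC),
\]
with the following property. For any representation $\sigma$ of $\cA$ by invertible elements of a tracial von Neumann algebra, $L(\sigma)$ is invertible if and only if $a(\sigma)$ is. If $\sigma$ is unitary, they have the same unnormalised determinant.
\end{lemma}

\begin{proof}
Choose a word for each $g\in S$, and take an unknown $y_w$ for each suffix $w$ of these words, including the empty one. The rows of $L$ are $y_{vw}-v\,y_w$ for each suffix $vw$, then $v\,y_{v^{-1}w}-y_w$ for each suffix $v^{-1}w$, and finally $\sum_ga_gy_g$. The block of $L(\sigma)$ indexed by nonempty suffixes is triangular, with diagonal entries $1$ or $\sigma(v)$. Eliminating it gives $y_w=\sigma(w)y_\emptyset$, so its Schur complement is $a(\sigma)$.
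\end{proof}

\subsection{One free variable}\label{subsec:one}

\begin{lemma}\label{onevariable}
Let $\cB\subset\cM$ be tracial von Neumann algebras. Let $t$ be the generator of $\ZZ$, viewed in $\cM*_\cB(\cB\,\bar\otimes\,\neu\ZZ)$. Then for all $a,b\in\cM$,
\[
\delta(a+b)\le4\sqrt e\;\delta(a+bt).
\]
\end{lemma}

\begin{proof}
Replace $\neu\ZZ$ by the larger algebra $\neu F_2$. The number $\delta(a+bt)$ is the same for all Haar unitaries $t\in\neu F_2$. Let $c\in\neu F_2$ be a standard circular element. Then $\|c\|=2$, and $c=t|c|$ with $t$ a Haar unitary free from $|c|$.

Put $y=|c|/3$ and $u(z)=(y+z)(1+zy)^{-1}$. This is holomorphic near the closed unit disc. For $|z|=1$ it is unitary, and then $tu(z)$ is a Haar unitary. Subharmonicity therefore gives $\delta(a+bc/3)\le\delta(a+bt)$. After rescaling $b$, it remains to show that
\begin{equation}\label{goal}
\delta(a+3b)\le4\sqrt e\;\delta(W),\qquad W=a+bc .
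\end{equation}

Let $E$ and $E_\cM$ be the conditional expectations onto $\cB$ and $\cM$. Since $c$ commutes with $\cB$ and is free from $\cM$ over $\cB$, it is circular over $\cM$ with covariance $E$, see \cite{NSS}. Hence $s=\left(\begin{smallmatrix}0&bc\\c^*b^*&0\end{smallmatrix}\right)$ is semicircular over $M_2(\cM)$, with covariance
\[
\eta(x)=\diag\bigl(bE(x_{22})b^*,\ E(b^*x_{11}b)\bigr).
\]
Its Cauchy transform $G(\zeta)=E_\cM((\zeta-s)^{-1})$ satisfies the Dyson equation $G(\zeta)=(\zeta-\eta(G(\zeta)))^{-1}$ for $\operatorname{Im}\zeta>0$, see \cite[Chapters 9 and 10]{MiSp}.

Take $\zeta=i\eps-\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$ with $\eps>0$. The diagonal entries of $G(\zeta)$ are $-iQ$ and $-iP$, where
\[
Q=\eps E_\cM\bigl((WW^*+\eps^2)^{-1}\bigr),\qquad P=\eps E_\cM\bigl((W^*W+\eps^2)^{-1}\bigr).
\]
Put $\alpha=\eps+bE(P)b^*$ and $\beta=\eps+E(b^*Qb)$, and note that $\beta\in\cB$. Inverting the matrix $\zeta-\eta(G(\zeta))=\left(\begin{smallmatrix}i\alpha&-a\\-a^*&i\beta\end{smallmatrix}\right)$ gives
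\begin{equation}\label{Dyson}
Q=(\alpha+a\beta^{-1}a^*)^{-1},\qquad P=\beta^{-1}-\beta^{-1}a^*Qa\beta^{-1}.
\end{equation}

Let $K=\log\delta(\beta)+\log\delta(\alpha+a\beta^{-1}a^*)$. Differentiating in $\eps$ and using \eqref{Dyson}, we find
\[
\dot K=\tr(Q\dot\alpha)+\tr(P\dot\beta)=\tr(P+Q)+\frac d{d\eps}\tr\bigl(QbE(P)b^*\bigr).
\]
Now $\tr(P+Q)$ is the derivative of $\log\delta(WW^*+\eps^2)$. Comparing the two sides as $\eps\to\infty$ yields
\[
K=\log\delta(WW^*+\eps^2)+\tr\bigl(QbE(P)b^*\bigr)\le\log\delta(WW^*+\eps^2)+1,
\]
because $bE(P)b^*\le\alpha\le Q^{-1}$.

On the other hand $\tr(Qa\beta^{-1}a^*)\le1$ by \eqref{Dyson}, and
\[
\tr(Qb\beta^{-1}b^*)=\tr\bigl(E(b^*Qb)\beta^{-1}\bigr)\le1 .
\]
So $x=Q^{1/2}(a+3b)\beta^{-1/2}$ satisfies $\delta(x)\le\|x\|_2\le4$. This says that $\delta(a+3b)\le4e^{K/2}$. Letting $\eps\to0$ proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:Mahler}}\label{subsec:induction}
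By \eqref{Fell} we may absorb $\sigma$ into the coefficients and assume that it is trivial. We may then take $G=\cA$. By Lemma \ref{linear} it suffices to treat a pencil $L$ of size $N=qd$.

Let $v\in V$. Let $H$ be generated by the other vertices, and $H_v$ by the neighbours of $v$. Then $\cA=H*_{H_v}(H_v\times\langle v\rangle)$. So Lemma \ref{onevariable} applies with $\cM=M_N(\neu H)$, $\cB=M_N(\neu H_v)$, $t=v$ and $b=L_v$. It shows that substituting $1$ for $v$ multiplies $\delta(L)$ by at most $4\sqrt e$. The result is a pencil over the right-angled Artin group $H$, and we can repeat the argument. We end with
\[
\Bigl|\det\Bigl(L_0+\sum_vL_v\Bigr)\Bigr|\le(4\sqrt e)^{|V|qd}\detn_\cA(L). \qed
\]

\section{Growth on the character variety}\label{sec:growth}

This section proves Theorem \ref{theo:growth}. The upper bound is elementary. For the lower bound we estimate Lefschetz numbers in Subsection \ref{subsec:Lefschetz} and periodic orbits in Subsection \ref{subsec:orbits}. The dimension $d$ is fixed, and constants never depend on $\rho$.

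\subsection{The upper bound}
By \eqref{Jensen} the denominator of $\td(M,\rho)$ in \eqref{torsions} is at least $1$. Hence
\[
\log\td(M,\rho)\le kd\log\|\rho^{(2)}(B)\|\le C+C\log\max_i\|\rho(x_i)\| .
\]
We may assume that $\rho$ is semisimple and that the tuple $(\rho(x_i))$ has minimal Hilbert--Schmidt norm in its conjugacy class. Among all tuples of matrices, those of minimal norm form a closed cone. Let $p_j$ be homogeneous generators, of positive degree, for the invariant polynomials. They have no common zero on this cone except $0$. By homogeneity and compactness, the norm is at most $C\max_j|p_j|^{1/\deg p_j}$ on the cone. Each $p_j$ restricts to a regular function on $X_d(M)$, so $\log\max_i\|\rho(x_i)\|\le Ch(\rho)+C$. This proves the upper bound.

\subsection{Twisted Lefschetz numbers}\label{subsec:Lefschetz}
Say that a function $\Phi$ of $\rho$ is \emph{controlled} if
\[
\log^+|\Phi(\rho)|\le C\bigl(1+\log^+\td(M,\rho)\bigr)
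\]
for some $C$ and all $\rho$. Controlled functions form an algebra, and the roots of a monic polynomial with controlled coefficients are controlled. The regular functions on $X_d(M)$ are generated by the traces $\tr\rho(g)$. It is therefore enough to show that all traces are controlled and that $\log\td(M,\rho)$ is bounded from below.

If all traces are controlled on a subgroup of finite index, then so are the eigenvalues of a power of any $\rho(g)$, and hence so is $\tr\rho(g)$. Thus we may replace $M$ by a finite cover. We assume that $\pi$ embeds in a right-angled Artin group, that $b_1(M)\ge2$, and that $M$ is the mapping torus of a pseudo-Anosov map $f\colon\Sigma\to\Sigma$.

Let $F=\pi_1(\Sigma)$, with free basis $x_1,\dots,x_k$, so that
\[
\pi=\langle x_1,\dots,x_k,y\mid y^{-1}x_iy=f(x_i)\rangle .
\]
Let $\phi\colon\pi\to\ZZ$ be the fibered class, with $\phi(y)=1$. Put $A=y\,(\partial f(x_i)/\partial x_j)_{i,j}$. With $x_0=y^{-1}$ the Fox matrix is $B=x_0(1-A)$. Define
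\[
\mathcal L_m=[y^m]-\sum_i\bigl[(A^m)_{ii}\bigr],
\]
a finite integral combination of conjugacy classes of $\pi$. For a representation $R$, let $\mathcal L_m(R)$ be the value of its character on $\mathcal L_m$. Then
\[
\zeta_R(z):=\frac{\det(1-zR(A))}{\det(1-zR(y))}=\exp\sum_{m\ge1}\mathcal L_m(R)\frac{z^m}m .
\]

\begin{lemma}\label{Lefschetz}
The function $\log\td(M,\rho)$ is bounded from below. For each $m$ and each finite-dimensional unitary representation $\sigma$, the function $\mathcal L_m(\rho\otimes\sigma)$ is controlled.
\end{lemma}

\begin{proof}
Let $\chi$ be a unitary character of $\pi$ and $R=\rho\otimes\sigma\otimes\chi$. Apply Theorem \ref{theo:Mahler} to $\rho^{(2)}(1-A)$ and to the unitary representation $\sigma\otimes\chi\otimes z^\phi$, for $|z|=1$. Take logarithms and average over $z$. By \eqref{Jensen} and \eqref{torsions} we get
\begin{equation}\label{mahlermeasure}
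\mathrm m(\zeta_R):=\frac1{2\pi}\int_0^{2\pi}\log|\zeta_R(e^{i\theta})|\,d\theta\ \le\ \dim\sigma\cdot\bigl(\log\td(M,\rho)+C\bigr).
\end{equation}

The pair $(R(y),R(A))$ is an endomorphism of the two-term cochain complex of $F$ with coefficients in $R$. Suppose that $H^0(F;R)=0$. Then $\zeta_R$ is the determinant of $1-zR(A)$ on $H^1(F;R)$. So $\zeta_R(z)=\prod_j(1-\mu_jz)$, with $(k-1)\dim R$ factors. It follows that $\mathrm m(\zeta_R)=\sum_j\log^+|\mu_j|\ge0$ and
\[
|\mathcal L_m(R)|=\Bigl|\sum_j\mu_j^m\Bigr|\le(k-1)\dim R\cdot e^{m\,\mathrm m(\zeta_R)} .
\]
For given $\rho$ and $\sigma$, the condition $H^0(F;R)=0$ excludes only finitely many restrictions $\chi|_F$. As $b_1(M)\ge2$, it holds for a sequence of characters $\chi$ tending to $1$. Both assertions now follow from \eqref{mahlermeasure}.
\end{proof}

\subsection{Periodic orbits}\label{subsec:orbits}
We use two facts from Nielsen theory \cite{Jiang,JG}.
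\begin{enumerate}
\item $\mathcal L_m$ is the generalised Lefschetz number of $f^m$. It is the sum, over the fixed point classes of $f^m$, of the index times the conjugacy class of the corresponding closed orbit of the suspension flow.
\item An interior fixed point of $f^m$ which is not a singularity has index $\pm1$ and is alone in its class. Its closed orbit is freely homotopic to no other closed orbit.
\end{enumerate}
So the conjugacy class of such a regular closed orbit has a nonzero coefficient in $\mathcal L_m$.

\begin{lemma}\label{semigroup}
There are a submonoid $\pi^+\subset\pi$, which generates $\pi$ as a group, and an element $u\in\pi^+$, such that for every $g\in\pi^+$ the class $[ug]$ has a nonzero coefficient in $\mathcal L_{\phi(ug)}$.
\end{lemma}

\begin{proof}
Collapse the boundary components of $\Sigma$ to punctures and choose a Markov partition for $f$, see \cite{FLP}. Its transition graph $\Gamma$ is strongly connected. It maps to $M$ by sending vertices into the rectangles and edges along the flow. Let $\pi^+$ be the image of the monoid of directed loops at a base vertex. These loops generate $\pi_1(\Gamma)$, so we must check that $\pi_1(\Gamma)\to\pi$ is onto. Equivalently, the pull-back $\widetilde\Gamma$ of $\Gamma$ to $\widetilde M=\widetilde\Sigma\times\RR$ must be connected.

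Every vertex of $\widetilde\Gamma$ is joined by a path to a rectangle of $\widetilde\Sigma\times\{0\}$. Suppose that two rectangles of $\widetilde\Sigma\times\{0\}$ share a boundary arc. Some point inside this arc flows into the interior of a rectangle: backwards if the arc is stable, forwards if it is unstable. So does a neighbourhood of that point. Hence both rectangles are joined to this third one, and $\widetilde\Gamma$ is connected.

Now take a long finite piece of the two-sided itinerary of a generic point, so long that all points with this piece of itinerary lie in the interior of a rectangle. Extend it to a directed loop $u$ at the base vertex. For $g\in\pi^+$ the loop $ug$ is freely homotopic to the closed orbit which it codes. That orbit meets the interior of a rectangle, so it is regular.
\end{proof}

\subsection{Proof of the lower bound}
Let $g\in\pi^+$ and $m=\phi(ug)$. The group $\pi$ is conjugacy separable \cite{HWZ}. So it has a finite quotient in which the conjugacy classes occurring in $\mathcal L_m$ remain distinct. By orthogonality of characters and Lemma \ref{semigroup}, $\tr\rho(ug)$ is a fixed linear combination of the $\mathcal L_m(\rho\otimes\sigma)$, where $\sigma$ runs over the irreducible representations of this quotient. By Lemma \ref{Lefschetz}, $\tr\rho(ug)$ is controlled.

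If $x\in\SL_d(\CC)$, the Cayley--Hamilton theorem writes $x^{-1}$ as a polynomial in $x$ whose coefficients are polynomials in the $\tr x^j$. Applying this to $\rho(u)$ shows that $\tr\rho(g)=\tr(\rho(u)^{-1}\rho(ug))$ is controlled for all $g\in\pi^+$. Finally, any element of $\pi$ is a word in elements of $\pi^+$ and their inverses. Removing the inverses in the same way shows that its trace is controlled. This completes the proof of Theorem \ref{theo:growth}. \qed

\section{The volume formula}\label{sec:volume}

This section proves Theorem \ref{theo:volume}. In Subsection \ref{subsec:spectrum} we estimate the small eigenvalues of a twisted Hodge Laplacian. In Subsection \ref{subsec:Reid} we deduce the formula for a Reidemeister torsion. In Subsection \ref{subsec:L2} we compare the latter with the $L^2$-torsion.

\subsection{Small eigenvalues}\label{subsec:spectrum}
Let $N$ be a compact oriented hyperbolic 3--manifold with tubular, possibly empty, boundary. Let $\rho$ lift its holonomy. Let $\chi$ be a unitary character such that
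\begin{equation}\label{generic}
\chi^2\ \text{is nontrivial on each boundary torus.}
\end{equation}
Let $E_n$ be the flat bundle of $\rho_n\otimes\chi$. We equip it with the Hermitian metric obtained by pulling back, by the developing map, the $\SL_2(\CC)$-invariant metric on $\HH^3\times\Sym^{n-1}\CC^2$. Let $\Delta$ be the Hodge Laplacian on $E_n$-valued forms of all degrees, with absolute boundary conditions. Constants may depend on $N$, $\rho$ and $\chi$, but not on $n$.

\begin{proposition}\label{prop:spectrum}
There are $c,C>0$ such that $\Delta\ge c$ and $\Tr\Delta^{-4}\le Cn$ for all large $n$.
\end{proposition}

Call a smooth form \emph{absolute} if its normal part vanishes on $\partial N$. Such forms are a core for the quadratic form $Q(\alpha)=\|d\alpha\|^2+\|d^*\alpha\|^2$ of $\Delta$.

In an orthonormal coframe $(e^a)$ the flat connection is $\nabla+\sum_ae^aJ_a$. Here $\nabla$ is unitary, the form $\sum_ae^aJ_a$ is parallel, and the $J_a$ are the Hermitian spin matrices, so that $\sum_aJ_a^2=(n^2-1)/4$. The $J_a$, their commutators and the curvature of $\nabla$ all have norm $O(n)$. So do the connection forms of $\nabla$ in the frames given by local sections of the spin bundle.

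\begin{lemma}\label{Bochner}
For large $n$ and $\alpha$ absolute,
\[
Q(\alpha)\ge\|\nabla\alpha\|^2+\tfrac15n^2\|\alpha\|^2-Cn\|\alpha\|^2_{L^2(\partial N)} .
\]
\end{lemma}

\begin{proof}
We have $Q(\alpha)=\|(D+\Omega)\alpha\|^2$, where
\[
D=\sum_a(e^a\wedge{}-\iota_a)\nabla_a,\qquad\Omega=\sum_a(e^a\wedge{}+\iota_a)J_a .
\]
Since $\Omega$ is parallel, it anticommutes with $D$. By Green's formula, $2\operatorname{Re}\langle D\alpha,\Omega\alpha\rangle$ is thus a boundary integral, bounded by $Cn\|\alpha\|^2_{L^2(\partial N)}$. Next, $\Omega^2=\sum_aJ_a^2+O(n)$. Finally, by the Weitzenb\"ock formula for absolute forms, $\|D\alpha\|^2$ differs from $\|\nabla\alpha\|^2$ by a curvature term of size $O(n)\|\alpha\|^2$ and by a boundary term bounded by $C\|\alpha\|^2_{L^2(\partial N)}$.
\end{proof}

Consider now the collar of $T_i$. A form on it is a $\Sym^{n-1}\CC^2$-valued form on its universal cover, equivariant under $\Lambda_i$. For $p\in\RR^2$, viewed as a translation, put
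\[
U_p\alpha=\Sym^{n-1}(e(p))^{-1}\,p^*\alpha .
\]
This is a unitary action of $\RR^2$. It commutes with $d$ and $d^*$ and preserves absolute forms. The lattice $\Lambda_i$ acts by the character $\epsilon_i^{n-1}\chi$.

So each form on the collar is a sum of modes $\alpha_\xi$, satisfying $U_p\alpha_\xi=e^{i\langle\xi,p\rangle}\alpha_\xi$. The modes are orthogonal both in $L^2$ and for $Q$. The frequency $\xi$ runs over a translate of the dual lattice, which depends only on the parity of $n$. By \eqref{generic}, this translate does not contain $0$.

\begin{lemma}\label{collar}
There is $c_0>0$ such that $Q(\alpha_\xi)\ge c_0|\xi|^2\|\alpha_\xi\|^2$ for every absolute form $\alpha$ compactly supported in a collar.
\end{lemma}

\begin{proof}
Let $X_n$ be the action of $X$ on $\Sym^{n-1}\CC^2$. By \eqref{holo}, and because the representation is holomorphic, the generators of $U$ are $\mathcal L_{\partial_x}-X_n$ and $\mathcal L_{\partial_y}-iX_n$, where $\mathcal L$ is the Lie derivative. The operator $X_n$ cancels in the combination $Z=\partial_x+i\partial_y$. Hence
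\[
(d\iota_Z+\iota_Zd)\alpha_\xi=\mathcal L_Z\alpha_\xi=(i\xi_1-\xi_2)\alpha_\xi .
\]
Pair with $\alpha_\xi$ and integrate by parts; there is no boundary term since $\alpha_\xi$ is absolute. This gives
\[
|\xi|\,\|\alpha_\xi\|^2\le\sup|Z|\cdot\|\alpha_\xi\|\bigl(\|d^*\alpha_\xi\|+\|d\alpha_\xi\|\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spectrum}]
Let $\varphi$ be a cutoff function equal to $1$ near $\partial N$ and supported in the collars. Let $\varphi'$ vanish near $\partial N$ and equal $1$ on the support of $1-\varphi$. For $\alpha$ absolute put $\beta=\varphi\alpha$. Lemma \ref{Bochner}, applied to $\varphi'\alpha$, gives
\[
\|\varphi'\alpha\|^2\le Cn^{-2}\bigl(Q(\alpha)+\|\alpha\|^2\bigr).
\]
Moreover
\[
Q(\beta)\le2Q(\alpha)+C\|\varphi'\alpha\|^2,\qquad\|\alpha\|\le\|\beta\|+\|\varphi'\alpha\| .
\]
By Lemma \ref{collar} we have $\|\beta\|^2\le CQ(\beta)$. Together these give $\|\alpha\|^2\le CQ(\alpha)+Cn^{-2}\|\alpha\|^2$. So $\Delta\ge c$ for large $n$.

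Let $\nu(\lambda)$ be the number of eigenvalues of $\Delta$ which are at most $\lambda$. Suppose first that $c\le\lambda\le n$, and let $\alpha$ be in the span of the corresponding eigenforms. For large $n$ the inequalities above give $\|\alpha\|\le2\|\beta\|$ and $Q(\beta)\le C_1\lambda\|\beta\|^2$, for some constant $C_1$.

There are $O(\lambda)$ frequencies with $c_0|\xi|^2\le2C_1\lambda$. The boundary values of a mode are determined by their value at one point, which lies in a space of dimension $8n$. So $O(n\lambda)$ linear conditions on $\alpha$ force $\beta_\xi$ to vanish on $\partial N$ for all these frequencies. Apply Lemma \ref{Bochner} to these modes and Lemma \ref{collar} to the others. We get $Q(\beta)\ge2C_1\lambda\|\beta\|^2$ for large $n$, so $\beta=0$ and $\alpha=0$. Hence $\nu(\lambda)\le Cn\lambda$.

Suppose now that $\lambda\ge n$. Lemma \ref{Bochner} and the trace inequality give $Q(\alpha)\ge\frac12\|\nabla\alpha\|^2-Cn^2\|\alpha\|^2$. In local frames we may replace $\nabla$ by the trivial connection, at the cost of changing the constants. Comparison with scalar Neumann problems then gives $\nu(\lambda)\le Cn(\lambda+n^2)^{3/2}$.

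In both cases $\nu(\lambda)\le Cn\lambda^3$. Therefore $\Tr\Delta^{-4}=4\int_c^\infty\nu(\lambda)\lambda^{-5}d\lambda\le Cn$.
\end{proof}

\subsection{Reidemeister torsion}\label{subsec:Reid}

\begin{proposition}\label{prop:Reid}
Under \eqref{generic}, the representation $\rho_n\otimes\chi$ is acyclic for large $n$, and
\[
\log\tau(N,\rho_n\otimes\chi)=\frac{n^2}{4\pi}\,\cV+O(n).
\]
\end{proposition}

We use two theorems. The first is due to Br\"uning and Ma \cite{BM}. Take an acyclic flat bundle on a compact Riemannian manifold with boundary, with a Hermitian metric inducing a flat metric on its determinant. Then $\log\tau$ differs from the analytic torsion $\frac12\sum_p(-1)^pp\log\det\Delta_p$, for absolute boundary conditions, by the rank times a constant depending only on the Riemannian manifold. The second is M\"uller's theorem \cite[Theorem 1.1 and Corollary 1.2]{Mueller}, which is the proposition for $N$ closed and $\chi=1$.

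\begin{proof}
Acyclicity follows from Proposition \ref{prop:spectrum}. We first show that the torsion is local up to $O(n)$, and then determine the local terms from examples.

\emph{Step 1: locality.} We have $\log\det\Delta_p=\mathcal R(\Tr e^{-t\Delta_p})$, where $\mathcal R$ is the linear functional
\[
\mathcal R(\theta)=-\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1\theta(t)\,t^{s-1}dt-\int_1^\infty\theta(t)\,\frac{dt}t .
\]
Let $g_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$. Let $\psi$ be an even cutoff function, equal to $1$ near $0$ and supported in a small interval $[-r_0,r_0]$. Write $e^{-t\lambda^2}=k_t(\lambda)+k'_t(\lambda)$, where
\[
k_t(\lambda)=\int\psi(u)g_t(u)\cos(u\lambda)\,du .
\]
Integration by parts gives $|k'_t(\lambda)|\le\lambda^{-8}\|\partial_u^8((1-\psi)g_t)\|_{L^1}$. This norm is $O(t^\infty)$ as $t\to0$ and $O(t^{-1/2})$ as $t\to\infty$. So by Proposition \ref{prop:spectrum},
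\[
\bigl|\mathcal R\bigl(\Tr k'_t(\sqrt{\Delta_p})\bigr)\bigr|\le C\Tr\Delta^{-4}=O(n).
\]

The wave equation has propagation speed $1$. Hence the pointwise trace of the kernel of $k_t(\sqrt{\Delta_p})$ at $x$ depends only on the geometry of the ball of radius $r_0$ about $x$. For $r_0$ small, it is a universal function of $n$ and $t$ when $x$ is at distance more than $r_0$ from $\partial N$. Near $T_i$ it depends in addition on $r_i$ and on the distance to $T_i$, but not on $\Lambda_i$ or $\chi$.

Thus $\Tr k_t(\sqrt{\Delta_p})$ is $\Vol(N)$ times a universal function of $t$, plus the sum of the $\Area(T_i)$ times functions depending only on $r_i$. These functions have the usual interior and boundary heat expansions as $t\to0$, and they are $O(t^{-1/2})$ as $t\to\infty$. So $\mathcal R$ applies to each of them. With the theorem of Br\"uning and Ma we obtain
\begin{equation}\label{local}
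\log\tau(N,\rho_n\otimes\chi)=a_n\Vol(N)+\sum_ib_n(r_i)\Area(T_i)+O(n).
\end{equation}
The numbers $a_n$ and $b_n(r)$ depend on $\psi$ but not on $(N,\rho,\chi)$. We will use \eqref{local} for finitely many manifolds, and we take $r_0$ small enough for all of them.

\emph{Step 2: the constants.} By \eqref{W} we must show that $a_n=n^2/4\pi+O(n)$ and that $b_n(r_i)=w(r_i)\,n^2/4\pi+O(n)$. The first equality is M\"uller's theorem, combined with \eqref{local} for one closed manifold.

If $r_i=\infty$, add a collar to $N$ along $T_i$. The torsion does not change, and the volume increases by half the decrease of $\Area(T_i)$. Comparing the two instances of \eqref{local} gives $b_n(\infty)=a_n/2+O(n)$, as required.

For finite radii, choose a closed hyperbolic manifold $Y$, a simple closed geodesic $\gamma\subset Y$, and a unitary character $\chi'$ with $\chi'(\gamma)^2\ne1$. To find them, take a systole of any closed hyperbolic manifold and a finite quotient of the fundamental group in which its square survives. Then pass to the cover associated with the cyclic subgroup generated by its image.

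Fix $r>0$ smaller than all the $r_i$ and than the radius of an embedded tube about $\gamma$. After adding collars to $N$, we may assume that all finite $r_i$ equal $r$. Let $Y_r$ be the complement in $Y$ of the open tube of radius $r$. Let $\ell$ be the length of $\gamma$ and put $R=\rho'_n\otimes\chi'$, where $\rho'$ lifts the holonomy of $Y$.

The boundary torus is acyclic with torsion $1$, and the solid torus has torsion $|\det(1-R(\gamma))|^{-1}$. So the Mayer--Vietoris formula gives
\[
\log\tau(Y_r,R)=\log\tau(Y,R)+\log|\det(1-R(\gamma))| .
\]
The eigenvalues of $R(\gamma)$ have moduli $e^{j\ell/2}$ for $j=n-1,n-3,\dots,1-n$, and they stay away from $1$. So the last term is $n^2\ell/8+O(n)$. Using \eqref{local} for $Y$ we get
\[
\log\tau(Y_r,R)=\frac{n^2}{4\pi}\Bigl(\Vol(Y)+\frac\pi2\ell\Bigr)+O(n).
\]
The bracket is the number $\cV$ attached to $Y_r$. Comparing with \eqref{local} and \eqref{W} for $Y_r$ gives $b_n(r)=w(r)\,n^2/4\pi+O(n)$.
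\end{proof}

\subsection{Proof of Theorem \ref{theo:volume}}\label{subsec:L2}
Both $\log\td$ and $\cV$ are multiplied by the degree in a finite cover. So we may assume that $\pi$ is a subgroup of a right-angled Artin group $\cA$. Each boundary torus has nonzero image in $H_1(M;\RR)$, so there is a character $\chi$ satisfying \eqref{generic}. Put $R=\rho_n\otimes\chi$. By \eqref{Fell} we have $\td(M,\rho_n)=\td(M,R)$. In view of Proposition \ref{prop:Reid}, it suffices to prove that
\[
\log\td(M,R)=\log\tau(M,R)+O(n).
\]

Choose $x_0\in\Lambda_1$ with $\chi(x_0)^2\ne1$. If $r_1<\infty$ we also require that its first coordinate be nonzero. This is possible because a group is not the union of two proper subgroups. The eigenvalues of $R(x_0)$ and their inverses then stay at a distance from $1$ which is bounded below independently of $n$. By \eqref{Jensen}, the logarithms of the two denominators in \eqref{torsions} differ by $O(n)$. It remains to compare the numerators.

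\subsubsection{Lower bound}
The matrix $R^{(2)}(B)$ has size $kn$, and its support lies in a finite set independent of $n$. Theorem \ref{theo:Mahler} gives
\[
\log\detn_\pi R^{(2)}(B)\ge\log|\det R(B)|-Cn .
\]

\subsubsection{Upper bound}
For $|z|<1/2$ define a representation $\sigma_z$ of $\cA$, by invertible elements of $\neu\cA$, by the formula
\[
\sigma_z(v)=1+z(v-1),\qquad v\in V .
\]
We claim that there is $z_0>0$ such that $(R\otimes\sigma_z)(B)$ is invertible for all $|z|\le z_0$ and all large $n$.

Choose a compactly supported smooth function $\varphi$ on $\widetilde M$ whose translates sum to $1$, and put
\[
P_z(x)=\sum_{g\in\pi}\varphi(g^{-1}x)\,\sigma_z(g).
\]
Then $P_z(gx)=\sigma_z(g)P_z(x)$, and $P_z=1+O(|z|)$ in the $C^1$ norm on a fundamental domain. So for small $z$, the map $P_z$ identifies the de Rham complex of $R\otimes\sigma_z$ with the complex of forms with values in $E_n\otimes\ell^2(\cA)$, with differential $d_z=d+\omega_z\wedge$. Here $\omega_z=P_z^{-1}dP_z$ satisfies $\|\omega_z\|_\infty\le C|z|$, independently of $n$.

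We work with $L^2$ forms whose differential is in $L^2$. By Proposition \ref{prop:spectrum}, the operator $G=d^*\Delta^{-1}\otimes1$ has norm at most $c^{-1/2}$, and $dG+Gd=1$. If $d_z\alpha=0$ then
\[
d_zG\alpha=(1+\omega_zG+G\omega_z)\alpha .
\]
For $|z|\le z_0$, with $z_0$ independent of $n$, the operator on the right is within $1/2$ of the identity. It maps the closed subspace $\ker d_z$ into itself, hence onto itself. So the complex is exact.

By the $L^2$ Poincar\'e lemma this complex computes $H^*(M;R\otimes\sigma_z)$. So the cellular cochain complex of our presentation is exact as well. After decreasing $z_0$, the operator $(R\otimes\sigma_z)(x_0-1)$ is invertible, as one sees by putting $R(x_0)$ in triangular form. The claim follows.

Now let $L$ be the pencil attached to $R^{(2)}(B)$ by Lemma \ref{linear}. It has size $qkn$. Put
\[
L'=L_0+\sum_vL_v,\qquad T=(L')^{-1}\sum_vL_v\otimes(v-1).
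\]
Then $L(\sigma_z)=L'(1+zT)$ and $L=L'(1+T)$. By the claim, the spectral radius of $T$ is at most $1/z_0$. Since $\delta(x)^m\le\|x^m\|$ for all $m$, the number $\delta(x)$ is always at most the spectral radius of $x$. Hence
\[
\detn_\pi R^{(2)}(B)=|\det L'|\cdot\detn_\cA(1+T)\le|\det R(B)|\,(1+1/z_0)^{qkn}.
\]
This completes the proof of Theorem \ref{theo:volume}. \qed

\subsection{Remarks on the complete structure}

\begin{remark}\label{rem:NZ}
Let $u_i,v_i$ be the logarithmic peripheral holonomies near the complete structure. Neumann and Zagier \cite{NZ} show that $v_i=\frac12\partial\Phi/\partial u_i$ for a holomorphic function $\Phi$ vanishing at $0$. They also show that $\cV-\Vol(M)$ is the imaginary part of $\frac14(\Phi-\sum_iu_iv_i)$.

If $\cV$ were constant near $0$, then $\Phi$ would be homogeneous of degree $2$. On the curve $u_2=u_3=\dots=0$ we would get $v_1=\kappa u_1$, where $\kappa\notin\RR$ is the shape of the first cusp. This is impossible, because $e^{u_1}$ and $e^{v_1}$ are algebraically dependent on that curve. So every neighbourhood of the complete structure contains two points where $\cV$ differs. By Theorem \ref{theo:volume}, the numbers $\td(M,\rho_n)$ differ at these two points for all large $n$.
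\end{remark}

\begin{remark}\label{rem:gap}
Let $\rho$ be the holonomy of the complete structure and let $n\ge1$. Suppose that all combinatorial Laplacians of $M$ with coefficients in $\rho_n\otimes\ell^2(\pi)$ had a spectral gap. The cochain complex of $M$ would then be contractible. By Poincar\'e duality and the self-duality of $\rho_n$, so would that of $(M,\partial M)$. Hence the complex of $\partial M$ would be exact.

However, $\Lambda_1$ fixes a nonzero vector of $\Sym^{n-1}\CC^2$ up to sign, and $\Lambda_1$ is amenable. So $\rho_n\otimes\ell^2(\pi)$ has almost invariant vectors under $\Lambda_1$. The first differential of the complex of $\partial M$ is therefore not bounded below, which is a contradiction.
\end{remark}

\end{document}
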